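# Communication through LQG systems: ε-capacity, the exact second-order term, and explicit optimal codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller sends a message through a partially observed MIMO linear plant while keeping its expected LQR cost below $p$. Jahangiri and Talebi proved that, when $p$ exceeds the minimum cost $\mathcal J^*$, the capacity is the value $\mathcal C(p-\mathcal J^*)$ of a convex program. We show that for every error probability $\varepsilon\in(0,1)$, the largest number of messages satisfies
$$\log M^*=n\,\mathcal C(P)-\delta\,[\mathcal C(P)-P\,\mathcal C'_+(P)]\log^*n+o(\log^*n),\qquad P=\frac{p-\mathcal J^*}{1-\varepsilon}.$$
Here $\delta$ is the loop delay and $\log^*$ is the iterated logarithm. The second term is new even for the scalar white Gaussian channel with feedback. We also give explicit capacity-achieving codes, a closed form for the capacity at $p=\mathcal J^*$, and the optimal order of error decay below capacity.

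## 1. Problem and results

### 1.1 Model

Logarithms are natural, $|x|_X^2=x^TXx$, and $y^k=(y_1,\dots,y_k)$. Put $\operatorname{tow}(0)=1$, $\operatorname{tow}(j+1)=e^{\operatorname{tow}(j)}$, and $\log^*x=\min\{j\ge0:\operatorname{tow}(j)\ge x\}$.

The plant is
$$s_{k+1}=Fs_k+Gx_k+w_k,\qquad y_k=Hs_k+Jx_k+v_k\in\mathbb R^\ell .$$
The pairs $(w_k,v_k)$ are i.i.d. centered Gaussian, with covariance blocks $V_w,V_{wv},V_v$. The initial state $s_1$ is an independent centered Gaussian vector with arbitrary covariance.

A code has an independent message $W$, uniform on $M$ values, inputs $x_k=f_k(W,y^{k-1})$, and a decoder $\hat W(y^n)$. Its cost is
$$\mathcal J_n=\frac1n\,\mathbb E\Big[|s_{n+1}|_Q^2+\sum_{k=1}^n\big(|s_k|_Q^2+|x_k|_R^2\big)\Big].$$
Let $M^*(n,\varepsilon,p)$ be the largest $M$ for which some code has $\mathcal J_n\le p$ and $\mathbb P(\hat W\ne W)\le\varepsilon$. We assume:

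* **(A1)** $V_v\succ0$, $(F,H)$ is detectable, and $\big(F-V_{wv}V_v^{-1}H,\ (V_w-V_{wv}V_v^{-1}V_{wv}^T)^{1/2}\big)$ is stabilizable.
* **(A2)** $Q\succeq0$, $R\succ0$, and either $(F,G)$ is stabilizable or $Q=0$.
* **(A3)** The sequence $J,HG,HFG,HF^2G,\dots$ is not identically zero.

The *loop delay* $\delta\ge1$ is the position of the first nonzero term in (A3).

We use two standard facts about Riccati recursions [10].

*Filtering.* The Kalman predictor's gains $K_k^f$, innovation covariances $\Psi_k$ and error covariances $\Sigma_k^f$ converge geometrically to $K^f,\Psi,\Sigma^f$. The matrix $F-K^fH$ is stable.

*Control.* Let $E_0=Q$ and
$$\Theta_j=R+G^TE_jG,\quad K_j=\Theta_j^{-1}G^TE_jF,\quad E_{j+1}=Q+F^TE_jF-K_j^T\Theta_jK_j .$$
These converge geometrically to $\Theta$, $K$ and $E\succeq Q$. All $E_j$ and $K_j$ vanish on $\mathcal N=\bigcap_{i\ge0}\ker QF^i$, and $F-GK$ is stable on the quotient by $\mathcal N$. (Apply the stabilizable, observable case to that quotient.)

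The minimum asymptotic cost is $\mathcal J^*=\operatorname{tr}(Q\Sigma^f)+\operatorname{tr}(EK^f\Psi K^{fT})$. Define
$$A_0=F-GK-K^f(H-JK),\qquad B_0=(G-K^fJ)\Theta^{-1/2},$$
$$C_0=\Psi^{-1/2}(H-JK),\qquad D=\Psi^{-1/2}J\Theta^{-1/2}.$$
Thus $A_0$ is the state matrix of the optimal LQG controller. Let $(A,B,C,D)$ be a controllable and observable realization, of order $r\ge0$, of $(A_0,B_0,C_0,D)$. Write $\bar A=[A\ B]$ and $\bar C=[C\ D]$.

For $\Upsilon\succeq0$ with diagonal blocks $\Sigma$ (of size $r$) and $\Pi$, put
$$S=I+\bar C\Upsilon\bar C^T,\qquad \mathcal L(\Upsilon)=\begin{bmatrix}\bar A\Upsilon\bar A^T-\Sigma&\bar A\Upsilon\bar C^T\\ \bar C\Upsilon\bar A^T&S\end{bmatrix},$$
$$\mathcal C(P)=\max\{\tfrac12\log\det S:\ \Upsilon\succeq0,\ \mathcal L(\Upsilon)\succeq0,\ \operatorname{tr}\Pi\le P\}.\tag{1}$$
This is the program of [1, 2] after a change of variables and passage to a minimal realization. For $P>0$, put $g(P)=\mathcal C(P)-P\,\mathcal C'_+(P)$, where $\mathcal C'_+$ is the right derivative.

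### 1.2 Best previous results

* **Capacity.** Rips and Sabag [2], extending Sabag, Kostina and Hassibi [3], proved the convex upper bound. Jahangiri and Talebi [1] proved it tight for vanishing error and $p>\mathcal J^*$. They assume (A1)–(A3) and also detectability of $(F-GK,H-JK)$. They leave open the case $p=\mathcal J^*$ and the construction of explicit codes.
* **Explicit codes.** Fay and Sabag [4] constructed a capacity-achieving Schalkwijk–Kailath code [7] with doubly exponential error decay. Their result covers scalar additive noise with a rational spectrum.
* **Fixed error probability.** For the scalar white Gaussian (AWGN) channel with feedback, Truong, Fong and Tan [5] found the first-order term. They placed the second-order term between $-O(\log_{(L)}n)$, for every fixed number $L$ of nested logarithms, and $+O(\sqrt{n\log n})$. I know of no sharper bounds, and of no fixed-error result for general LQG systems.
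* **Error decay.** For the AWGN channel, Gallager and Nakiboğlu [6] showed that the optimal error is the reciprocal of a tower of exponentials, and found its asymptotic height. Ihara [11] gave multiply exponential upper bounds for stationary Gaussian noise.

### 1.3 New results

All three theorems assume only (A1)–(A3).

**Theorem 1.** Let $p>\mathcal J^*$, $0<\varepsilon<1$, and $P=(p-\mathcal J^*)/(1-\varepsilon)$. Then $g(P)>0$ and
$$\log M^*(n,\varepsilon,p)=n\,\mathcal C(P)-\delta\,g(P)\log^*n+o(\log^*n).$$

For the AWGN channel with unit noise variance and power $p$, we have $P=p/(1-\varepsilon)$ and
$$\log M^*=\frac n2\log(1+P)-\frac12\Big[\log(1+P)-\frac P{1+P}\Big]\log^*n+o(\log^*n).$$
This closes the gap in [5].

**Theorem 2.** Let $p\ge\mathcal J^*$.

(a) The vanishing-error capacity under the constraint $\limsup\mathcal J_n\le p$ is $\mathcal C(p-\mathcal J^*)$.

(b) Every smaller positive rate is achieved by an explicit linear code built from an optimizer of (1). For large $n$, its maximal error is at most $\exp(-e^{cn})$ for some $c>0$, and $\mathcal J_n\le p+O(1/n)$. If $p>\mathcal J^*$, one can have $\mathcal J_n\le p$.

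(c) The capacity at minimum cost is
$$\mathcal C(0)=\sum_i\log\max\{1,|\lambda_i(A)|\},$$
where $\lambda_i(A)$ are the eigenvalues of $A$. At this cost and any higher rate, the error tends to one. If $(F-GK,H-JK)$ is detectable, $A$ may be replaced by $A_0$. In that case, a positive rate at no excess cost is possible exactly when the LQG controller has an eigenvalue outside the closed unit disc.

**Theorem 3.** Let $P=p-\mathcal J^*>0$ and $0<\mathcal R<\mathcal C(P)$. Let $\varepsilon_n^*$ be the infimum of the error probability over codes with $M\ge e^{n\mathcal R}$ and $\mathcal J_n\le p$. Then
$$\lim_{n\to\infty}\frac{\log^*(1/\varepsilon_n^*)}{n}=\frac{1-\alpha}{\delta},$$
where $\alpha\in(0,1)$ is the unique solution of $\alpha\,\mathcal C(P/\alpha)=\mathcal R$.

The proofs do not use the capacity theorems of [1–3]. The main new steps are an orthogonal completion that turns any optimizer into a code (Lemma 4), and a converse whose fluctuation terms cost only $O(1)$ (Lemma 5).

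**Conventions.** The letters $\kappa<\infty$, $c>0$ and $\gamma\in(0,1)$ denote constants independent of $n$ and of the code. They may change from line to line. The letter $\zeta$ denotes a nonnegative random variable with $\mathbb E\zeta\le\kappa$.

## 2. Reduction to a power-constrained channel

Both the true Kalman predictor $\bar s_k$ and the constant-gain predictor $\hat s_k$ start at zero and are known to the encoder. Set
$$u_k=\Theta^{1/2}(x_k+K\hat s_k),\quad \bar u_k=\Theta^{1/2}(x_k+K\bar s_k),\quad e_k=\Psi^{-1/2}(y_k-H\hat s_k-Jx_k).$$

**Lemma 1.** Codes for the plant correspond bijectively to feedback codes for
$$\xi_{k+1}=A\xi_k+Bu_k,\qquad Y_k=C\xi_k+Du_k+e_k,\qquad \xi_1=0.\tag{2}$$
The first nonzero term of the impulse response $h_0=D$, $h_j=CA^{j-1}B$ is $h_{\delta-1}$.

There are i.i.d. $N(0,I)$ vectors $\nu_k$, independent of $W$, such that $e_k$ equals $O_k\nu_k$ plus a linear function of $\nu^{k-1}$. The coefficients do not depend on the code, each $O_k$ is invertible, and $O_k\to I$ geometrically. Moreover,
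$$\mathbb E|e_k-\nu_k|^2+\mathbb E|u_k-\bar u_k|^2\le\kappa\gamma^k,\qquad \operatorname{Cov}(e^n)\preceq\operatorname{diag}\big((1+\kappa\gamma^k)I\big)_{k\le n}.\tag{3}$$

*Proof.* Substitution gives
$$\hat s_{k+1}=A_0\hat s_k+B_0u_k+K^fy_k,\qquad \Psi^{-1/2}y_k=C_0\hat s_k+Du_k+e_k .$$
Hence $Y_k=\Psi^{-1/2}y_k-\sum_{j<k}C_0A_0^{k-1-j}K^fy_j$ satisfies (2). The changes $y\leftrightarrow Y$ and $x\leftrightarrow u$ are causally invertible.

The transfer function of (2) is
$$\Psi^{-1/2}\big[I+H(zI-F)^{-1}K^f\big]^{-1}\big[J+H(zI-F)^{-1}G\big]\big[I+K(zI-F+K^fH)^{-1}(G-K^fJ)\big]^{-1}\Theta^{-1/2}.$$
The outer factors are invertible at $z=\infty$, so the delay is unchanged.

Let $\nu_k=\Psi_k^{-1/2}(y_k-H\bar s_k-Jx_k)$ be the normalized true innovations, and let $\Delta_k=\bar s_k-\hat s_k$. Then
$$\Delta_{k+1}=(F-K^fH)\Delta_k+(K_k^f-K^f)\Psi_k^{1/2}\nu_k,\qquad e_k=\Psi^{-1/2}(\Psi_k^{1/2}\nu_k+H\Delta_k).$$
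So $\mathbb E|\Delta_k|^2\le\kappa\gamma^k$, which gives the first bound in (3). The $(i,j)$ block of $\operatorname{Cov}(e^n)-I$ therefore has norm at most $\kappa\gamma^{\max(i,j)}$. Block diagonal dominance gives the second bound, after enlarging $\gamma$. ∎

**Lemma 2.** Let $\omega<1$ be sufficiently close to one, and put $\rho_k=1-\omega^{n+1-k}$. Every code of finite cost satisfies
$$\sum_{k\le n}\rho_k\,\mathbb E|\bar u_k|^2-\kappa\ \le\ n(\mathcal J_n-\mathcal J^*)\ \le\ \sum_{k\le n}\mathbb E|\bar u_k|^2+\kappa.\tag{4}$$

*Proof.* Completing squares with $E$ gives
$$n(\mathcal J_n-\mathcal J^*)=\sum_k\mathbb E|\bar u_k|^2-\mathbb E|\bar s_{n+1}|^2_{E-Q}+O(1),$$
where the $O(1)$ term does not depend on the code. This proves the upper bound.

Completing squares with the $E_j$ instead gives $n(\mathcal J_n-\mathcal J^*)=\sum_ka_k+O(1)$, where $a_k=\mathbb E|x_k+K_{n-k}\bar s_k|^2_{\Theta_{n-k}}$.

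Work modulo $\mathcal N$, in a norm for which $\|F-GK\|\le\gamma_0$ with $0<\gamma_0<1$. Since $\sum_j\|K_j-K\|<\infty$, any product of $i$ consecutive matrices $F-GK_{n-k}$ has norm at most $\kappa\gamma_0^i$. So the second moment of $\bar s_k$ modulo $\mathcal N$ is at most $\kappa(1+\sum_{j<k}\gamma^{k-j}a_j)$. Geometric convergence of $K_j$ and $\Theta_j$ then yields
$$\mathbb E|\bar u_k|^2\le a_k+\kappa\gamma^{n-k}\Big(1+\sum_{j\le k}\gamma^{k-j}a_j\Big).$$
Multiply by the decreasing weights $\rho_k$ and sum. With $i=n+1-j$, the coefficient of $a_j$ is at most
$$(1-\omega^i)(1+\kappa i\gamma^i)\le1-\omega^i+\kappa(1-\omega)i^2\gamma^i .$$
Here $\kappa$ does not depend on $\omega$. For $\omega$ close to one, the right side is at most one for all $i\ge1$. ∎

By (3) and (4), if $\sup_k\mathbb E|u_k|^2\le\kappa$, then
$$n(\mathcal J_n-\mathcal J^*)\le\sum_k\mathbb E|u_k|^2+\kappa.\tag{5}$$

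## 3. The convex program

Part (b) of the next lemma is a version of [1, Lemma 4] and [4, Lemma 2].

**Lemma 3.**

(a) The feasible sets of (1) are compact. The function $\mathcal C$ is concave, nondecreasing and continuous on $[0,\infty)$.

(b) Every optimizer satisfies $\Sigma=\bar A(\Upsilon-\Upsilon\bar C^TS^{-1}\bar C\Upsilon)\bar A^T$.

(c) Let $P>0$, let $S$ come from an optimizer, and put $\lambda=2\mathcal C'_+(P)$. Then $\lambda>0$ and $g(P)>0$. There are $X\succ0$ and $L$ such that $A-LC$ is stable and, for all $d,u$,
$$|Ad+Bu-L(Cd+Du)|_X^2+|Cd+Du|_{S^{-1}}^2\le|d|_X^2+\lambda|u|^2.\tag{6}$$
Furthermore, $N:=S^{-1}+L^TXL$ satisfies
$$\operatorname{tr}N\le\ell-\lambda P.\tag{7}$$

*Proof.* (a) Choose $L_0$ so that $A_1=A-L_0C$ is stable, and put $B_1=B-L_0D$. Multiply $\mathcal L\succeq0$ by $[I\ \ {-L_0}]$ and its transpose. For any $\eta>0$, this gives
$$\Sigma\preceq(1+\eta)A_1\Sigma A_1^T+(1+\eta^{-1})B_1\Pi B_1^T+L_0L_0^T.$$
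For small $\eta$, iteration bounds $\Sigma$, and hence $\Upsilon$. Concavity and monotonicity are immediate. Compactness gives continuity at zero.

(b) Let $\Xi\succeq0$ be the Schur complement of $S$ in $\mathcal L(\Upsilon)$, and suppose $\Xi\ne0$. By observability, there is a least $j$ with $CA^j\Xi\neq0$. Add $\sum_{i=0}^jA^i\Xi A^{iT}$ to $\Sigma$. Then $\mathcal L$ becomes
$$\mathcal L(\Upsilon)-\operatorname{diag}(\Xi,0)+\begin{bmatrix}A\\C\end{bmatrix}A^j\Xi A^{jT}\begin{bmatrix}A\\C\end{bmatrix}^T\succeq0,$$
and $\det S$ strictly increases. This contradicts optimality.

(c) Since $\lambda$ is a supergradient of $2\mathcal C$ at $P$, an optimizer $\Upsilon$ maximizes $\log\det S-\lambda\operatorname{tr}\Pi$ subject only to $\Upsilon\succeq0$ and $\mathcal L\succeq0$. Also $\lambda\operatorname{tr}\Pi=\lambda P$.

The constraint $\mathcal L\succeq0$ is strictly feasible. Indeed, $\Sigma_0=\sum_{j=0}^{r-1}2^{-j-1}A^jBB^TA^{jT}$ is positive definite, and $A\Sigma_0A^T+BB^T-\Sigma_0\succeq\Sigma_0$. Hence $\mathcal L(\eta\operatorname{diag}(\Sigma_0,I))\succ0$ for small $\eta$.

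Slater's theorem gives a multiplier $\Lambda\succeq0$ with $\operatorname{tr}(\Lambda\mathcal L(\Upsilon))=0$, for which the Lagrangian gradient
$$\nabla=\begin{bmatrix}\bar A\\\bar C\end{bmatrix}^T\big(\Lambda+\operatorname{diag}(0,S^{-1})\big)\begin{bmatrix}\bar A\\\bar C\end{bmatrix}-\operatorname{diag}(\Lambda_{11},\lambda I)$$
satisfies $\nabla\preceq0$ and $\operatorname{tr}(\nabla\Upsilon)=0$.

Write $\Lambda_{11}=X$ and $\Lambda_{12}=-XL$. Then $\Lambda\succeq[I\ \ {-L}]^TX[I\ \ {-L}]$, so $\nabla\preceq0$ gives (6). The trace identity reads $\operatorname{tr}\Lambda_{22}+\operatorname{tr}S^{-1}=\ell-\lambda P$, which gives (7).

Taking $u=0$ in (6) gives $(A-LC)^TX(A-LC)+C^TS^{-1}C\preceq X$. As $(A-LC,C)$ is observable, $A-LC$ is stable and $X\succ0$. If $\lambda=0$, taking $d=0$ gives $D=0$ and $B=0$, contrary to (A3). Finally, (7) forces $S\ne I$, and
$$2g(P)=\log\det S-\lambda P\ge\log\det S+\operatorname{tr}S^{-1}-\ell>0.\qquad∎$$

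## 4. Explicit codes

The first phase below follows the refinement principle of [7], in the control interpretation of Elia [8]. The message is embedded in the state, as in [4]. The second phase adapts the integer-error scheme of [6] to delay and intersymbol interference.

**Lemma 4.** Let $P$ range over a bounded set, with $\mathcal C(P)>0$. Let $q\le r+\dim x_k$ be the rank of an optimizer, and let $b\ge1$ and $n_1,j\in\mathbb N$. There are codes with
$$M\ge e^{n_1\mathcal C(P)}/(b\sqrt q)^q$$
which satisfy, conditionally on each message,
$$\sup_k\mathbb E|u_k|^2\le\kappa,\qquad \sum_k\mathbb E|u_k|^2\le n_1P+\kappa,$$
of each of the following two kinds:

(a) a linear code of length $r+n_1$, with maximal error at most $\kappa e^{-b^2/\kappa}$;

(b) a code of length $2r+n_1+\delta j$, with maximal error at most $\kappa/\operatorname{tow}(j)^2$.

*Proof.* **Orthogonal completion.** Factor the optimizer as $\Upsilon=ZZ^T$, where $Z=\begin{bmatrix}Z_1\\Z_2\end{bmatrix}$ has $q$ independent columns. Put $C_z=\bar CZ$ and $\Omega=I+C_z^TC_z$. Lemma 3(b) says
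$$Z_1Z_1^T=(\bar AZ\Omega^{-1/2})(\bar AZ\Omega^{-1/2})^T.$$
Therefore $Z_1U=\bar AZ\Omega^{-1/2}$ for some orthogonal $q\times q$ matrix $U$. Define
$$T=U\Omega^{1/2},\qquad T_*=U\Omega^{-1/2},\qquad L_z=T_*C_z^T.$$
Direct calculation gives
$$Z_1T=\bar AZ,\quad|\det T|=e^{\mathcal C(P)},\quad\|T^{-1}\|\le1,\quad T-L_zC_z=T_*,\quad T_*T_*^T+L_zL_z^T=I.\tag{8}$$

**Codebook.** Take a singular value decomposition $T^{-n_1}=U_1\operatorname{diag}(\sigma_i)U_2^T$. The messages are the vectors $w\in\mathbb Z^q$ with $0\le w_i<1/(b\sqrt q\,\sigma_i)$. By (8), their number is as claimed. Put $z_0=bU_1\operatorname{diag}(\sigma_i)w$, so that $|z_0|\le1$.

**Linear phase.** Use the first $r$ inputs to steer $\xi$ to $Z_1z_0$. This takes bounded energy, by controllability and Lemma 3(a). Index the next $n_1$ times by $i=0,\dots,n_1-1$. Starting from $\hat\xi_0=0$, use
$$u_i=Z_2z_i,\quad\chi_i=Y_i-C\hat\xi_i,\quad\hat\xi_{i+1}=A\hat\xi_i+Z_1L_z\chi_i,\quad z_{i+1}=Tz_i-L_z\chi_i.$$
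The decoder knows $\chi_i$ and $\hat\xi_i$. Induction using (8) gives
$$\xi_i-\hat\xi_i=Z_1z_i,\qquad\chi_i=C_zz_i+e_i,\qquad z_{i+1}=T_*z_i-L_ze_i.$$

If the noise were standard and white, the last identity in (8) would give $\mathbb Ez_iz_i^T\preceq I$. By (3), the actual noise adds at most
$$\kappa\sum_{a<i}\gamma^aT_*^{i-1-a}L_zL_z^T(T_*^T)^{i-1-a}.$$
Since $\sum_aT_*^aL_zL_z^T(T_*^T)^a\preceq I$, these additions sum over $i$ to at most $\kappa I$. The energy bounds follow from $\operatorname{tr}Z_2Z_2^T\le P$.

The decoder computes
$$\sum_{i<n_1}T^{-i-1}L_z\chi_i=z_0-T^{-n_1}z_{n_1}.$$
It thus obtains $w-U_2^Tz_{n_1}/b$, which it rounds to $\hat w\in\mathbb Z^q$. Given $w$, the vector $z_{n_1}$ is Gaussian with bounded mean and covariance. This proves (a).

**Correction phase.** The encoder knows $w-\hat w$. Map this vector to an integer $\iota$ by a fixed bijection $\mathbb Z^q\to\mathbb Z$ of polynomial growth. Then $\mathbb E\iota^2\le\kappa$. Spend $r$ steps and bounded expected energy steering the unknown state component $Z_1z_{n_1}$ to zero. The decoder now knows $\xi$.

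Choose unit vectors $v,v'$ with $h:=v'^Th_{\delta-1}v>0$, and let $\sigma^2$ bound the variances of all $v'^Te_k$. Run $j$ stages of length $\delta$, starting from $\hat\iota_0=0$. In stage $i$, send $a_i(\iota-\hat\iota_{i-1})v$ followed by zeros, where
$$h^2a_i^2=32\sigma^2\operatorname{tow}(i-1).$$
At the end of the stage, the decoder projects the output on $v'$ and removes all known terms. This leaves $b_i\iota+v'^Te_k$, where
$$b_i=\sum_{i'\le i}a_{i'}\,v'^Th_{\delta-1+(i-i')\delta}\,v.$$
Choose the sign of $a_i$ so that $|b_i|\ge h|a_i|$. Obtain $\hat\iota_i$ by dividing by $b_i$ and rounding.

Since $|\operatorname{round}(x)|\le2|x|\mathbf 1\{|x|\ge\frac12\}$, Cauchy–Schwarz and the Gaussian tail bound give
$$\mathbb P(\hat\iota_i\ne\iota)\le\mathbb E(\hat\iota_i-\iota)^2\le\kappa e^{-b_i^2/(16\sigma^2)}\le\kappa/\operatorname{tow}(i)^2.$$
Stage $i+1$ therefore uses expected energy at most $\kappa/\operatorname{tow}(i)$, which is summable. Since $\iota$ and $\hat w$ determine $w$, part (b) follows. ∎

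**Achievability in Theorem 1.** Apply Lemma 4(b) with
$$b=1,\qquad j=\log^*n,\qquad n_1=n-2r-\delta j,\qquad P_n=(nP-\kappa')/n_1,$$
where $\kappa'$ is a large constant. As in [5], abandon some messages: send $u\equiv0$ for $\lfloor(\varepsilon-1/n)M\rfloor$ of them.

For large $n$, the error is at most $\varepsilon-1/n+\kappa/n^2\le\varepsilon$. By (5),
$$n(\mathcal J_n-\mathcal J^*)\le(1-\varepsilon+2/n)(nP-\kappa'+\kappa)+\kappa\le n(1-\varepsilon)P.$$
Finally, $P_n\to P$, with $P_n>P$ for large $n$. Hence
$$\log M\ge n_1\mathcal C(P_n)-\kappa=n\mathcal C(P)-(\delta g(P)+o(1))\log^*n.\qquad∎$$

## 5. The converse

Fix $p,\varepsilon,P$ as in Theorem 1, and write $g=g(P)$. Take $S,X,L,\lambda,N$ from Lemma 3(c). Consider any code with $\mathcal J_n\le p$, and let $\mathcal G=\{\hat W=W\}$. Lemmas 5 and 6 make no assumption on $\mathbb P(\mathcal G)$.

Define an auxiliary observer by
$$\check\xi_1=0,\qquad\psi_k=Y_k-C\check\xi_k,\qquad\check\xi_{k+1}=A\check\xi_k+L\psi_k,$$
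and put $d_k=\xi_k-\check\xi_k$. The map $Y^t\mapsto\psi^t$ is a bijection with unit Jacobian. We have
$$\psi_k=Cd_k+Du_k+e_k,\qquad d_{k+1}=(A-LC)d_k+(B-LD)u_k-Le_k.\tag{9}$$
Stability gives
$$|d_k|^2\le\kappa\sum_{i<k}\gamma^{k-i}(|u_i|^2+|e_i|^2).\tag{10}$$

With $\omega$ close to one, to be fixed below, define
$$\theta_k=(1-\omega^k)\rho_k,\qquad\mathcal E_t=\sum_{k\le t}(1-\omega^k/2)\rho_k|u_k|^2,\qquad\mathcal S_t=\sum_{k\le t}\theta_k|\psi_k|^2_{S^{-1}}.$$
These weights absorb the initial and terminal transients. They are bounded below by a positive constant, and $\sum_k|\log\theta_k|\le\kappa$.

Using $|u_k|^2\le(1+\omega^k/2)|\bar u_k|^2+(1+2\omega^{-k})|u_k-\bar u_k|^2$ with (3), (4) and $\omega>\gamma$, we get
$$\mathbb E\mathcal E_n\le n(1-\varepsilon)P+\kappa.\tag{11}$$

### 5.1 An information bound with constant remainder

Fix $t<n$. Call a time $k$ *low* if $\mathcal E_k<kP/2$, and *high* otherwise. Let $\tau$ be the last low time up to $t$, or zero if there is none. Define the *waste*
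$$\mathcal W=\mathbb E[(\tau+|d_{t+1}|^2)\mathbf 1_{\mathcal G}]+\mathbb E[\mathcal E_t\mathbf 1_{\mathcal G^c}]+\mathbb E[\mathcal E_n-\mathcal E_t].$$
By (10), $|d_{t+1}|^2\le\kappa\mathcal E_t+\zeta$. Using this on $\mathcal G^c$ gives $\mathbb E|d_{t+1}|^2\le\kappa(\mathcal W+1)$. Running (9) from time $t+1$ then gives
$$\sum_{k=t+1}^n\mathbb E|\psi_k|^2\le\kappa(\mathcal W+n-t).\tag{12}$$

Write $f(\cdot\mid w)$ for the output density given message $w$.

**Lemma 5.** There is a probability density $q$ of $Y^t$ such that $\imath=\log\big(f(Y^t\mid W)/q(Y^t)\big)$ satisfies
$$\mathbb E[(\imath-tg)\mathbf 1_{\mathcal G}]\le(1-\varepsilon)n\lambda P/2-c\,\mathcal W+\kappa.\tag{13}$$
The constants do not depend on $t$.

*Proof.* **Step 1: dissipation.** By (6) and (9),
$$|\psi_k|^2_{S^{-1}}+|d_{k+1}|_X^2-|d_k|_X^2\le\lambda|u_k|^2+\alpha_k^Te_k+e_k^TNe_k,\tag{14}$$
where $\alpha_k$ is a fixed linear function of $(d_k,u_k)$. In the filtration $\sigma(W,\nu^k)$, both $\alpha_k$ and $\mathcal E_k$ are predictable. Define the martingale
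$$\mathcal M_s=\sum_{k\le s}\theta_k(\alpha_k^T\nu_k+\nu_k^TN\nu_k-\operatorname{tr}N).$$

Multiply (14) by $\theta_k$ and sum by parts up to time $s$. We use
$$\theta_k-\theta_{k-1}\le(1-\omega)\omega^{k-1}\rho_k,$$
$$\theta_k|\alpha_k^T(e_k-\nu_k)|\le(1-\omega)\omega^k\rho_k|\alpha_k|^2+\frac{|e_k-\nu_k|^2}{(1-\omega)\omega^k},$$
and $\sum_k|e_k^TNe_k-\nu_k^TN\nu_k|\le\zeta$.

The sequence $\omega^k\rho_k$ decreases. So (10) and (3) bound the total error from varying the weights and replacing $e$ by $\nu$ by
$$\kappa_0(1-\omega)\sum_{k\le s}\omega^k\rho_k|u_k|^2+\zeta,$$
where $\kappa_0$ does not depend on $\omega\ge\frac12$. On the other hand,
$$\lambda\sum_{k\le s}\theta_k|u_k|^2=\lambda\mathcal E_s-\frac\lambda2\sum_{k\le s}\omega^k\rho_k|u_k|^2.$$
Fix $\omega$ so close to one that the earlier requirements hold and $\kappa_0(1-\omega)\le\lambda/2$. By (7), simultaneously for all $1\le s\le n$,
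$$\mathcal S_s+\theta_s|d_{s+1}|_X^2\le\lambda\mathcal E_s+s(\ell-\lambda P)+\mathcal M_s+\zeta.\tag{15}$$

**Step 2: a maximal inequality.** Put $\mathcal M'_s=\mathcal M_s-\sum_{k\le s}(|\nu_k|^2-\ell)$. Split it as $\mathcal M^{\rm lo}_s+\mathcal M^{\rm hi}_s$, according to whether each increment occurs at a low or a high time. Both parts are martingales, because $\mathcal E_k$ is predictable.

We claim that for each $\eta>0$, each $\mathcal Z\in\{\mathcal M,\mathcal M^{\rm lo},\mathcal M^{\rm hi}\}$ satisfies
$$|\mathcal Z_s|\le\eta(s+\mathcal E_s)+\zeta\quad\text{simultaneously for all }s\le n,\tag{16}$$
where the bound on $\mathbb E\zeta$ depends on $\eta$.

Each increment is a centered polynomial of degree two in $\nu_k$, with bounded quadratic part. For small $|a|$, its conditional log moment generating function at $a$ is at most $\kappa a^2(1+|\alpha_k|^2)$. The maximal inequality for nonnegative supermartingales gives
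$$\mathbb P\Big(\sup_s\Big[a\mathcal Z_s-\kappa a^2\sum_{k\le s}(1+|\alpha_k|^2)\Big]>x\Big)\le e^{-x}.$$
The same argument with no linear term gives $\sum_{k\le s}|\nu_k|^2\le\kappa s+\zeta$ for all $s$. Hence, by (10) and (3),
$$\sum_{k\le s}(1+|\alpha_k|^2)\le\kappa(s+\mathcal E_s)+\zeta.$$
Taking $a$ small, with either sign, proves (16).

Apply (16) at the last low time, where $\mathcal E_\tau\le\tau P/2$, and at the last high time up to $t$, which is at most $2\mathcal E_t/P$. For any $\eta>0$, this gives
$$|\mathcal M_\tau|+|\mathcal M_t^{\rm lo}|\le\eta\tau+\zeta,\qquad|\mathcal M_t^{\rm hi}|\le\eta\,\mathcal E_t+\zeta.\tag{17}$$

**Step 3: the auxiliary density.** Choose $\beta>0$ so small that
$$2c_1:=\ell\log(1+\beta)-\beta(\ell-\lambda P/2)>0.$$
For $0\le s\le t$, let $q_s$ make the $\psi_k$ independent centered Gaussians, with covariance $S/(\theta_k(1+\beta))$ for $k\le s$ and $S/\theta_k$ for $k>s$. Let $q$ be a mixture giving $q_s$ weight at least $(s+2)^{-2}$.

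By Lemma 1, $f(Y^t\mid W)=\prod_{k\le t}(2\pi)^{-\ell/2}|\det O_k|^{-1}e^{-|\nu_k|^2/2}$. Keeping only the term $s=\tau$ of the mixture gives
$$\imath\le t\,\mathcal C(P)+\tfrac12\Big(\mathcal S_t-\sum_{k\le t}|\nu_k|^2\Big)+\tfrac12\big(\beta\mathcal S_\tau-\tau\ell\log(1+\beta)\big)+2\log(\tau+2)+\kappa.$$
By (15), the third term is at most $-c_1\tau+\beta\mathcal M_\tau/2+\zeta$. Apply (15) to the second term, and use (17) with small $\eta$. Since $g=\mathcal C(P)-\lambda P/2$, we obtain
$$\imath\le tg+\tfrac\lambda2\mathcal E_t+\tfrac12\mathcal M_t^{\rm hi}-c(\tau+|d_{t+1}|^2)+\zeta.\tag{18}$$

The remaining fluctuation is paid for by energy spent on failed transmissions. Since $\mathbb E\mathcal M_t^{\rm hi}=0$, (17) gives
$$\mathbb E[\mathcal M_t^{\rm hi}\mathbf 1_{\mathcal G}]=-\mathbb E[\mathcal M_t^{\rm hi}\mathbf 1_{\mathcal G^c}]\le\tfrac\lambda2\mathbb E[\mathcal E_t\mathbf 1_{\mathcal G^c}]+\kappa.$$
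Integrate (18) over $\mathcal G$, and substitute
$$\mathbb E[\mathcal E_t\mathbf 1_{\mathcal G}]=\mathbb E\mathcal E_n-\mathbb E[\mathcal E_n-\mathcal E_t]-\mathbb E[\mathcal E_t\mathbf 1_{\mathcal G^c}].$$
Now (11) gives (13). ∎

### 5.2 At most one exponential per loop delay

The next lemma extends the lower-bound idea of [6].

**Lemma 6.** Let $t=n-\delta j\ge1$, and let $\mathcal A$ be an event determined by $(W,Y^t)$. There is an estimator $\hat W_t(Y^t)$ such that $\epsilon_t=\mathbb P(\mathcal A\cap\{\hat W_t\ne W\})$ is either zero or satisfies
$$\log^*\frac1{\mathbb P(\mathcal A\cap\mathcal G^c)}\le j+\log^*\frac{8\Gamma}{\epsilon_t},\qquad\Gamma=1+\kappa\sum_{k=t+1}^n\mathbb E|\psi_k|^2.$$

*Proof.* For each value of $Y^t$, list the messages for which $\mathcal A$ holds in decreasing order of posterior probability. Let $\hat W_t$ be the first, or arbitrary if the list is empty. Assign the listed messages alternately to groups $0$ and $1$. For $i\ge t$, put
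$$f_b(Y^i)=\frac1M\sum_{w\in\text{group }b}f(Y^i\mid w),\qquad\pi_i=\int\min(f_0,f_1)\,dY^i.$$
Each group carries at least half the mass of the listed messages other than the first. So $\pi_t\ge\epsilon_t/2$. The final decision lies outside at least one group, so $\pi_n\le\mathbb P(\mathcal A\cap\mathcal G^c)$.

The outputs $Y_{i+1},\dots,Y_{i+\delta}$ involve only the inputs $u^{i+1}$. These inputs, and $\nu^i$, are determined by $(W,Y^i)$. By Lemma 1, the block $(\psi_{i+1},\dots,\psi_{i+\delta})$ is therefore conditionally Gaussian, with some mean $\mu(W,Y^i)$ and a deterministic covariance $V_i\succeq cI$. Also $\mathbb E|\mu|^2\le\sum_{k>t}\mathbb E|\psi_k|^2$.

Given $Y^i$ and group $b$, the block has a Gaussian mixture density $p_b$. Let $a_b(Y^i)$ be the mixture average of $|\mu|^2$, and let $\phi$ be the $N(0,V_i)$ density. Convexity of relative entropy gives $\mathrm{KL}(\phi\|p_b)\le\kappa a_b$. By Cauchy–Schwarz and Jensen,
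$$\int\min(p_0,p_1)\ge\tfrac12\Big(\int\sqrt{p_0p_1}\Big)^2\ge\tfrac12e^{-\mathrm{KL}(\phi\|p_0)-\mathrm{KL}(\phi\|p_1)}\ge\tfrac12e^{-\kappa(a_0+a_1)}.$$
Integrate against $\min(f_0,f_1)$ and apply Jensen again. Since $\int(f_0a_0+f_1a_1)\le\mathbb E|\mu|^2$, we get
$$\pi_{i+\delta}\ge\tfrac12\pi_i\,e^{-\Gamma/\pi_i}.$$
Thus $x_i=4\Gamma/\pi_i\ge4$ satisfies $x_{i+\delta}\le2x_ie^{x_i/4}\le e^{x_i}$. Iterating $j$ times proves the lemma. ∎

### 5.3 Converse in Theorem 1

Suppose $\mathbb P(\mathcal G)\ge1-\varepsilon$ and $n$ is large. Put
$$j=\log^*n-\lceil\sqrt{\log^*n}\,\rceil,\qquad m=\delta j,\qquad t=n-m.$$
It suffices to prove
$$\log M\le tg+n\lambda P/2+\kappa=n\,\mathcal C(P)-mg+\kappa.\tag{19}$$
We may therefore assume $\log M-tg\ge n\lambda P/2$.

We use the elementary change of measure underlying the meta-converse [9]. If some decoder based on $Y^i$ is correct on an event $\mathcal B$, and $q'$ is any density, then
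$$\mathbb E\Big[\mathbf 1_{\mathcal B}\log\frac{Mq'(Y^i)}{f(Y^i\mid W)}\Big]\le\mathbb E\Big[\mathbf 1_{\mathcal B}\frac{Mq'(Y^i)}{f(Y^i\mid W)}\Big]\le1.\tag{20}$$
The last inequality holds because the decoding regions are disjoint.

Extend the density $q$ of Lemma 5 to time $n$ by making $\psi_{t+1},\dots,\psi_n$ independent $N(0,mI)$ vectors. The log-likelihood ratio then increases by at most
$$\kappa+\frac{m\ell}2\log m+\frac1{2m}\sum_{k>t}|\psi_k|^2.$$
By (12) and (20), every event $\mathcal B\subseteq\mathcal G$ satisfies
$$\mathbb E[(\log M-\imath)\mathbf 1_{\mathcal B}]\le\mathbb P(\mathcal B)\frac{m\ell}2\log m+\frac{\kappa\mathcal W}m+\kappa.\tag{21}$$

**The waste is small.** Add (13) to (21) with $\mathcal B=\mathcal G$. The left side is $\mathbb P(\mathcal G)(\log M-tg)\ge(1-\varepsilon)n\lambda P/2$. Since $m\to\infty$, we conclude that $\mathcal W\le\kappa m^2$.

**The message is almost decodable at time $t$.** Let $\mathcal A=\{\mathcal E_t\ge tP/2\}$. On $\mathcal A^c$ we have $\tau=t$. Markov's inequality gives
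$$\mathbb P(\mathcal A\cap\mathcal G^c)+\mathbb P(\mathcal A^c\cap\mathcal G)\le\kappa\mathcal W/n\le n^{-1/2}.$$
Apply Lemma 6, where $\Gamma\le\kappa m^2$ by (12). If $\epsilon_t>m^{-2}$, it yields
$$\log^*n-1\le\log^*\sqrt n\le j+\log^*(\kappa m^4).$$
This is false for large $n$, by the choice of $j$. Hence $\mathcal B=\mathcal G\cap\{\hat W_t\ne W\}$ has probability at most $2m^{-2}$.

**Conclusion.** Use (21) on $\mathcal B$. On $\mathcal G\setminus\mathcal B$, use (20) at time $t$ with the decoder $\hat W_t$. Together they give
$$\mathbb E[(\log M-\imath)\mathbf 1_{\mathcal G}]\le\kappa+\kappa\mathcal W/m.$$
Adding (13) gives $(1-\varepsilon)(\log M-tg)\le(1-\varepsilon)n\lambda P/2+\kappa$. This is (19), and Theorem 1 is proved. ∎

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** For (b), use Lemma 4(a) with $P=p-\mathcal J^*$, $n_1=n-r$, and $b=e^{cn}$ for small $c$. Then apply (5). If $p>\mathcal J^*$, decrease $P$ slightly to obtain $\mathcal J_n\le p$.

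For the converse in (a), apply Theorem 1 at a budget $p'>p$. Then let $p'\downarrow p$ and $\varepsilon\downarrow0$, using continuity of $\mathcal C$. When $p=\mathcal J^*$, letting $p'\downarrow p$ gives the bound $\mathcal C(0)$ for every fixed $\varepsilon<1$. This proves the strong converse in (c).

It remains to compute $\mathcal C(0)$. At $P=0$, the factorization in Lemma 4 has $Z_2=0$, so $Z_1$ is injective. By (8), $AZ_1=Z_1T$. Hence, if $\mathcal C(0)>0$,
$$\mathcal C(0)=\log|\det T|\le\sum_i\log\max\{1,|\lambda_i(A)|\},$$
and the inequality is trivial otherwise.

Conversely, let the columns of $Z_u$ be a basis of the invariant subspace of $A$ for the eigenvalues of modulus greater than one. Write $AZ_u=Z_uA_u$ and $C_u=CZ_u$. By observability,
$$O=\sum_{i\ge1}(A_u^{-i})^TC_u^TC_uA_u^{-i}\succ0,\qquad A_u^TOA_u=O+C_u^TC_u.$$
Take $\Upsilon=\operatorname{diag}(Z_uO^{-1}Z_u^T,0)$. Since $A_u(O+C_u^TC_u)^{-1}A_u^T=O^{-1}$, the Schur complement of $S$ in $\mathcal L(\Upsilon)$ vanishes. So $\Upsilon$ is feasible, and
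$$\det S=\det(O+C_u^TC_u)/\det O=(\det A_u)^2.$$
This proves the formula.

Finally, $A_0+B_0\Theta^{1/2}K=F-K^fH$ is stable, so $(A_0,B_0)$ is stabilizable. Also $A_0+K^f\Psi^{1/2}C_0=F-GK$, so the extra hypothesis in (c) makes $(A_0,C_0)$ detectable. Passing to a minimal realization then removes only stable eigenvalues. ∎

**Proof of Theorem 3.** The function $a\mapsto a\,\mathcal C(P/a)$ is continuous and concave, with left derivative $g(P/a)>0$. By (7), $x\,\mathcal C'_+(x)\le\ell/2$, so $\mathcal C$ grows at most logarithmically and the function tends to zero as $a\downarrow0$. Thus $\alpha$ exists and is unique.

For achievability, fix $a\in(\alpha,1)$ and $P'<P/a$ with $a\,\mathcal C(P')>\mathcal R$. Use Lemma 4(b) at power $P'$, with $b=1$, $n_1=\lceil an\rceil$ and $j=\lfloor(n-n_1-2r)/\delta\rfloor$. Pad the block with $u=0$. For large $n$, the rate and cost constraints hold, and
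$$\log^*(1/\varepsilon_n^*)\ge(1-a)n/\delta-O(1).$$

For the converse, fix $a\in(0,\alpha)$. Put $j=\lfloor(1-a)n/\delta\rfloor$ and $t=n-\delta j$, and truncate any admissible code at time $t$. Use the upper bound of (4) at horizon $t$ and the lower bound at horizon $n$:
$$t(\mathcal J_t-\mathcal J^*)\le(nP+\kappa)/\rho_t+\kappa=nP+O(1).$$
The truncated code thus has excess cost at most $P/a+o(1)$, and rate at least $\mathcal R/a-o(1)$. Since $\mathcal R/a>\mathcal C(P/a)$, Theorem 1 and continuity of $\mathcal C$ show that every estimator based on $Y^t$ has error at least some fixed $\varepsilon_0>0$, for large $n$.

Apply Lemma 6 with $\mathcal A$ the whole sample space. By (9)–(11), $\Gamma=O(n)$. Hence
$$\log^*(1/\varepsilon_n^*)\le(1-a)n/\delta+\log^*(\kappa n).$$
Letting $a\to\alpha$ from each side completes the proof. ∎
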